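\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\conf}{\mathsf{conf}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\less}{\mathsf{less}}
\newcommand{\sib}{\mathsf{sib}}
\newcommand{\num}{\mathit{num}}
\newcommand{\last}{\mathit{last}}
\newcommand{\ph}{\mathit{ph}}
\newcommand{\out}{\mathit{out}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\High}{\mathrm{High}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Run}{\mathrm{Run}}
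\newcommand{\Comb}{\mathrm{Comb}}
\newcommand{\Some}{\mathrm{Some}}
\newcommand{\Every}{\mathrm{Every}}
\newcommand{\Qi}{Q_{\mathrm{init}}}
\newcommand{\Qf}{Q_{\mathrm{fin}}}
\newcommand{\Ql}{Q_{\mathrm{left}}}
\newcommand{\Qr}{Q_{\mathrm{right}}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Gg}{\mathcal{G}}

\title{Satisfiability of the countdown $\mu$-calculus is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the countdown $\mu$-calculus the iteration of a fixpoint can be stopped at a
given ordinal, for instance at $\omega$. This lets formulas express boundedness
and unboundedness. Ko{\l}odziejski and Klin introduced the logic and left open
whether its satisfiability problem is decidable.

We show that the problem is undecidable. For countdowns from $\omega$ it is
$\Sigma^1_2$-complete, and two countdown operators suffice for hardness. If every
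fixpoint is stopped at $\omega$, the problem is $\Sigma^1_1$-complete. It becomes
decidable when countdown subformulas are closed and their variables do not occur
under other fixpoints.
\end{abstract}

\section{Introduction}

Fixpoints are the usual way to express recursion in program logics. They are
computed by iteration, and stopping the iteration early gives new properties.
For example, the $\omega$-th approximation of ``there is an infinite path'' says
that there are arbitrarily long finite paths. No formula of the $\mu$-calculus
says this. The question is whether such properties can be added without losing
decidability.

We work with the \emph{countdown $\mu$-calculus} of Ko{\l}odziejski and
Klin~\cite{KK}. It has operators $\mu^\alpha$ and $\nu^\alpha$ for the
$\alpha$-th approximations of least and greatest fixpoints. Much of the classical
theory survives: the logic is invariant under bisimulation, it has matching games
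and automata, and model checking is decidable. Satisfiability is shown decidable
in~\cite{KK} when only least fixpoints are approximated. The general case is left
open there, and to our knowledge it has remained open.

We show that satisfiability is undecidable, and we determine its degree for
countdowns from $\omega$. One occurrence of $\mu^\omega$ and one of $\nu^\omega$
are enough. The proof also applies to the bounded semantics of Hella, Kuusisto and
R\"onnholm~\cite{HKR}, where all fixpoints are stopped at the same ordinal. On the
positive side, we give a decidable fragment that contains the $\mu$-calculus, has
both $\mu^\omega$ and $\nu^\omega$, and is closed under negation.
\medskip

\emph{Outline of the paper.}
Our method resembles the analysis of lock-sharing systems by Mascle, Muscholl and
Walukiewicz~\cite{MMW}. They keep only the tree of local runs of a concurrent
system, and forget the interleaving. A schedule is then rebuilt from an order on
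the locks. There are unboundedly many locks, but each node of the tree sees only a
few. So it is enough to order these few, to make neighbouring nodes agree, and to
exclude infinite descending chains. A similar pattern appears twice here, with the bounds chosen
by countdown operators in the place of locks.

For undecidability we consider a line of processes moving in lock-step. A model
stores their local runs on separate branches, with no edges between simultaneous
states. We show that the schedule can be rebuilt from a sequence of bounds on
timestamps, using conditions that each mention only two consecutive bounds
(Lemma~\ref{lem:char}). Two bounds are what a $\nu^\omega$ inside a $\mu^\omega$
can hold. Every node on a path creates one bound and shares it with its parent,
and these local pairs glue into a single infinite sequence
(Lemma~\ref{lem:sound}). A least fixpoint excluding infinite descending chains
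then gives $\Sigma^1_2$-hardness.

For decidability we forget the values of the bounds, and record at each node only
the order in which the visible ones were created. This gives a finite game. If
some countdowns never stop, the owner of the oldest one loses
(Proposition~\ref{prop:game}).
\medskip

\emph{Related work.}
The best known logic for boundedness is MSO+U. It is undecidable already on
infinite words~\cite{BPT}. That proof compares lengths with the help of numbers
that grow independently of each other, and our timestamps are used in the same
spirit. However, it needs alternating set quantifiers in front of the boundedness
conditions. The countdown calculus has no such quantifiers, and it does not
contain MSO+U~\cite{KK}. Weak MSO+U is decidable on infinite trees, even with path
quantifiers~\cite{B14}.

In asymptotic MSO~\cite{BCC,BCP}, existentially quantified numbers are upper
bounds on weights, and universally quantified numbers are lower bounds. We use
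countdown operators in this way. These papers also relate such quantifiers to
tiling problems, but to lossy ones, where rows may be skipped. The main point of
our construction is that no row is skipped.

Besides the fragment from~\cite{KK}, satisfiability is known to be decidable for
CTL with finitely bounded semantics~\cite{GKR}. Our decidable fragment contains
the latter logic. A related line of work asks when an approximation equals the
fixpoint in all structures~\cite{ABL,NPS}. Our game shares two devices
with~\cite{NPS}: one player may drop obligations, and finite-memory strategies
yield bounds (for the second see also~\cite{B15}). Lists ordered by age go back to
appearance records~\cite{GH}.
\medskip

\emph{Structure of the paper.}
Section~\ref{sec:defs} defines the logic and states the results.
Sections~\ref{sec:char} and~\ref{sec:rec} give the reduction, and
Section~\ref{sec:flat} treats the decidable fragment. Routine encodings and the
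upper bounds are proved in the appendix.

\section{Definitions and results}\label{sec:defs}

A \emph{structure} is a set of nodes, with a binary relation for every action $a$
and a set of nodes for every proposition $p$. Formulas are given by the grammar
\[
\varphi ::= \top \mid \bot \mid p \mid \neg p \mid x \mid
\varphi\vee\varphi \mid \varphi\wedge\varphi \mid
\dia{a}\varphi \mid [a]\varphi \mid
\mu^\alpha_i \bar x.\bar\varphi \mid \nu^\alpha_i \bar x.\bar\varphi .
\]
Here $\bar x$ and $\bar\varphi$ are tuples of the same length, $i$ is a coordinate,
and the \emph{index} $\alpha$ is an ordinal or $\infty$. Propositions are only a
convenience, since $p$ can be replaced by $\dia{a_p}\top$ for a new action $a_p$.

Boolean and modal operators have their usual meaning. Once the other variables are
fixed, $\bar\varphi$ defines a monotone map $F$ on tuples of sets of nodes. Its
\emph{stages} are
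\[
F_\mu^\alpha=\bigcup_{\beta<\alpha}F(F_\mu^\beta),
\qquad
F_\nu^\alpha=\bigcap_{\beta<\alpha}F(F_\nu^\beta),
\]
and $F_\mu^\infty$, $F_\nu^\infty$ are its least and greatest fixpoints. The
formula $\mu_i^\alpha\bar x.\bar\varphi$ denotes coordinate $i$ of $F_\mu^\alpha$,
and similarly for $\nu$. By convention, $\infty$ is above all ordinals.

A fixpoint operator is a \emph{countdown} if its index is not $\infty$. We omit the
index $\infty$. A formula is \emph{scalar} if all its tuples have length one, and
it is a \emph{sentence} if it has no free variables. We write $[a^*]\varphi$ for
$\nu z.\,\varphi\wedge[a]z$, and $\dia{a^*}\varphi$ for
$\mu z.\,\varphi\vee\dia{a}z$.

As an example, let $\mathit{short}=\mu^\omega x.[a]x$ and
$\mathit{long}=\nu^\omega y.\dia{a}y$. The first sentence says that the lengths of
paths are bounded, and the second that they are not. So
$\mathit{short}\wedge\mathit{long}$ has no model. But
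$[a]\mathit{short}\wedge\mathit{long}$ has one: a root with an outgoing path of
every finite length. The difference is the order in which the two bounds are
chosen.

\begin{definition}[Satisfiability problem]
Given a sentence, decide if it holds at some node of some structure.
\end{definition}

Our main result is that this problem is highly undecidable.

\begin{theorem}\label{thm:main}
Satisfiability of sentences with indices in $\{\omega,\infty\}$ is
$\Sigma^1_2$-complete. Hardness holds for scalar sentences with one occurrence of
$\mu^\omega$ and one of $\nu^\omega$. It also holds over trees of bounded degree.
\end{theorem}

The occurrence of $\nu^\omega$ cannot be avoided, by the decidability result
of~\cite{KK}. Removing all true fixpoints lowers the degree, but does not give
decidability.

\begin{theorem}\label{thm:bounded}
Let $\lambda>0$ be a limit ordinal. Satisfiability of scalar sentences in which
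every index is $\lambda$ is $\Sigma^1_1$-hard. For $\lambda=\omega$ it is
$\Sigma^1_1$-complete.
\end{theorem}

Decidability is recovered if countdowns are kept apart from other fixpoints.

\begin{definition}
A sentence with indices in $\{\omega,\infty\}$ is \emph{flat} if every countdown
subformula is a sentence, and no variable bound by a countdown is free in a
fixpoint subformula.
\end{definition}

Sentences of the $\mu$-calculus are flat, and so are those of the example above.
The body of a countdown may contain arbitrary flat sentences.

\begin{theorem}\label{thm:flat}
Satisfiability of flat sentences is decidable.
\end{theorem}

\section{Characterizing lock-step runs}\label{sec:char}

We reduce from a problem about a line of finite-state processes. The number of
processes is arbitrary, and they all move at the same time.

A \emph{lock-step system} $\Ss$ has a finite set of states $Q$, subsets
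$\Qi,\Qf,\Ql,\Qr$ of $Q$, a transition relation ${\to}\subseteq Q^2$, a neighbour
relation $H\subseteq Q^2$, and an output function $\out:Q\to\{0,1\}^2$. A
\emph{local run} is a sequence $q_0\to\dots\to q_\ell$ with $q_0\in\Qi$ and
$q_\ell\in\Qf$. A \emph{snapshot} is a sequence $q^0,\dots,q^k$ with $q^0\in\Ql$,
$q^k\in\Qr$, and $(q^j,q^{j+1})\in H$ for all $j<k$.

A \emph{comb} is a tuple $(R_0,\dots,R_k)$ of local runs, possibly of different
lengths. Combs play the role of the limit configurations of~\cite{MMW}. A comb is
a \emph{run of duration $d$} if every $R_j$ has exactly the positions $0,\dots,d$,
and for every $i\le d$ the states at position $i$ form a snapshot. The
\emph{trace} of the run is the sequence of outputs along $R_0$.

\begin{definition}\label{def:solution}
Let $\kappa$ be an ordinal or $\infty$. A \emph{$\kappa$-solution} of $\Ss$
consists of bits $g_0,g_1,\dots$ and ordinals $\rho_0,\rho_1,\dots$ below $\kappa$
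with the following property. For every $d$ there is a run of duration $d$ with a
trace $(g_0,b_0)\dots(g_d,b_d)$ such that $b_i=1$ implies $\rho_{d+2}<\rho_i$.
\end{definition}

The bits $g_i$ are common to all these runs. The bits $b_i$ may depend on $d$, and
they describe a relation that must have no infinite descending chain. The shift by
$2$ is there only to match the formula of the next section. The following
proposition is proved in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:hard}
\leavevmode
\begin{enumerate}
\item It is $\Sigma^1_2$-hard to decide if a lock-step system has an
$\infty$-solution.
\item For every $\Sigma^1_1$ set $A$ there is a computable map $e\mapsto\Ss_e$ such
that $\Ss_e$ has an $\omega$-solution if $e\in A$, and no $\infty$-solution if
$e\notin A$.
\end{enumerate}
\end{proposition}

The \emph{phase} of a position is defined by $\pi(0)=0$ and $\pi(i+1)=\pi(i)^+$,
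where $0^+=1$, $1^+=2$, $2^+=3$ and $3^+=1$. Only position $0$ has phase $0$, and
three consecutive positions have distinct phases. We assume that every state has a
phase, and that the state at position $i$ of a local run has phase $\pi(i)$. We
also assume that final states have no outgoing transitions. For this it suffices
to add to the states a phase and a bit marking the last position. Traces are not
affected.

Suppose that every position of every local run of a comb has a \emph{timestamp},
which is an ordinal or $\infty$. Timestamps need not increase along a local run.
Fix ordinals $\theta_0\le\theta_1\le\dots\le\theta_{d+1}$, called \emph{bounds}.

\begin{definition}
For $i\le d$, a position $r$ of a local run is an \emph{$i$-cut} if
$\pi(r)=\pi(i)$, all positions before $r$ have timestamp at most $\theta_i$, and
all positions after $r$ have timestamp greater than $\theta_{i+1}$. It is an
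$i$-cut \emph{in} $P\subseteq Q$ if moreover its state belongs to $P$.
\end{definition}

Observe that nothing is required of the timestamp of $r$ itself. The next lemma is
the basis of the reduction.

\begin{lemma}\label{lem:char}
A comb $(R_0,\dots,R_k)$ is a run of duration $d$ if and only if there are
timestamps and bounds $\theta_0\le\dots\le\theta_{d+1}$ such that:
\begin{description}
\item[F1] For all $i\le d$, $R_0$ has an $i$-cut in $\Ql$ and $R_k$ has an $i$-cut
in $\Qr$.
\item[F2] For all $i\le d$ and $j<k$ there is $(q,q')\in H$ such that $R_j$ has an
$i$-cut in $\{q\}$ and $R_{j+1}$ has an $i$-cut in $\{q'\}$.
\item[F3] Every $R_j$ has a $d$-cut in $\Qf$.
\end{description}
Moreover, under these conditions the only $i$-cut of each $R_j$ is position $i$.
\end{lemma}

\begin{proof}
For the left-to-right implication, give timestamp $r+1$ to position $r$ and put
$\theta_i=i$. Position $i$ is then an $i$-cut, and F1--F3 follow.

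For the converse, fix $R_j$. By F1 and F2 it has an $i$-cut for every $i\le d$. We
show by induction on $i$ that every $i$-cut is equal to $i$. For $i=0$ this holds
because no other position has phase $0$. Suppose that $i$ is an $i$-cut and that
$r$ is an $(i+1)$-cut.

If $r\ge i+2$, then position $i+1$ is after $i$ and before $r$. Its timestamp is
both greater than $\theta_{i+1}$ and at most $\theta_{i+1}$, which is impossible.
If $r\le i-2$, then position $i-1$ is before $i$ and after $r$. Its timestamp is at
most $\theta_i$ and greater than $\theta_{i+2}$, which is impossible too. So
$r\in\{i-1,i,i+1\}$, and $\pi(r)=\pi(i+1)$ gives $r=i+1$.

Now F1 and F2 say that the states at position $i$ form a snapshot. By F3 the state
at position $d$ of every $R_j$ is final, so $d$ is the last position.
\end{proof}

\section{Recognizing lock-step runs}\label{sec:rec}

Fix a lock-step system $\Ss$, a limit ordinal $\lambda>0$, and
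$\kappa\in\{\lambda,\infty\}$. We construct a scalar sentence that is satisfiable
exactly when $\Ss$ has a $\kappa$-solution. We first express quantification over
bounds, then the conditions of Lemma~\ref{lem:char} for a single $i$, and finally
we link consecutive values of $i$.

Timestamps are coded with an action $\less$ and a proposition $\num$. Call $v'$ a
\emph{lower neighbour} of $v$ if it is a $\less$-successor of $v$ satisfying
$\num$. Put $\tau(v)=\infty$ if an infinite sequence of lower neighbours starts
from $v$. Otherwise put
\[
\tau(v)=\sup\{\tau(v')+1 : v'\text{ is a lower neighbour of }v\}.
\]
We reserve two variables $x,y$ and define
\begin{align*}
\Low&=[\less](\neg\num\vee x), &
\Some(\varphi)&=\mu^\lambda x.\,(\num\wedge\Low)\vee(\neg\num\wedge\varphi),\\
\High&=\dia{\less}(\num\wedge y), &
\Every(\varphi)&=\nu^\lambda y.\,(\num\wedge\High)\vee(\neg\num\wedge\varphi).
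\end{align*}
The variables $x$ and $y$ will occur only inside $\Low$ and $\High$.

\begin{lemma}\label{lem:quant}
Let $v$ be a node that does not satisfy $\num$.
\begin{enumerate}
\item $\Some(\varphi)$ holds at $v$ if and only if, for some $\alpha<\lambda$,
$\varphi$ holds at $v$ when $\Low$ is read as $\tau\le\alpha$.
\item $\Every(\varphi)$ holds at $v$ if and only if, for every $\beta<\lambda$,
$\varphi$ holds at $v$ when $\High$ is read as $\tau>\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X^\alpha$ be the stages of $\Some(\varphi)$. On nodes satisfying $\num$ they
do not depend on $\varphi$. By induction on $\alpha$, such a node is in $X^\alpha$
exactly when its timestamp is below $\alpha$. So for $x=X^\alpha$ the formula
$\Low$ holds exactly at the nodes with $\tau\le\alpha$. Finally, $v\in X^\lambda$
means that $\varphi$ holds at $v$ with $x=X^\alpha$ for some $\alpha<\lambda$.

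Dually, a node satisfying $\num$ is in stage $\beta$ of $\Every(\varphi)$ exactly
when its timestamp is at least $\beta$. At this stage $\High$ means $\tau>\beta$.
\end{proof}

Combs are coded with actions $\nxt$ and $\step$, a proposition $\last$, and one
proposition for each state. In formulas, $q$ says that the proposition of $q$ holds
and that those of the other states do not. A set of states stands for the
disjunction of its elements.

A comb $(R_0,\dots,R_k)$ is \emph{embedded} at $v$ if there is a $\nxt$-path
$v=v_0,\dots,v_k$ on which $\last$ holds exactly at $v_k$, and from each $v_j$
there is a $\step$-path labeled by $R_j$. The positions of $R_j$ inherit their
timestamps from this path. For a phase $t$ and a set $P\subseteq Q$, let $P_t$ be
the set of states of phase $t$ in $P$. We define
\begin{align*}
\Run&=\Qi\wedge\mu z.\Big(\Qf\vee\bigvee_{q\to q'}
      \big(q\wedge\dia{\step}(q'\wedge z)\big)\Big),\\
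\Comb&=\mu z.\,\Run\wedge(\last\vee\dia{\nxt}z),\\
\Cut_t(P)&=\nu z.\,\big(P_t\wedge[\step][\step^*]\High\big)\vee
      \big(\neg\Qf\wedge\Low\wedge[\step]z\big),\\
\Row_t&=\Cut_t(\Ql)\wedge[\nxt^*]\Big(\big(\last\wedge\Cut_t(\Qr)\big)\ \vee\\
&\hspace{6em}\big(\neg\last\wedge\bigvee_{(q,q')\in H}
      (\Cut_t(\{q\})\wedge[\nxt]\Cut_t(\{q'\}))\big)\Big).
\end{align*}
Many combs may be embedded at the same node. The last two formulas follow $\nxt$
and $\step$ only with boxes, so they speak about all of them.

\begin{lemma}\label{lem:read}
The sentence $\Comb$ holds at $v$ if and only if some comb is embedded at $v$.
Consider such a comb. Read $\Low$ as $\tau\le\theta_i$ and $\High$ as
$\tau>\theta_{i+1}$, and let $t=\pi(i)$.
\begin{enumerate}
\item If $\Cut_t(P)$ holds at $v_j$, then $R_j$ has an $i$-cut in $P$.
\item If $\Row_t$ holds at $v$, then F1 and F2 hold for this value of $i$.
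\end{enumerate}
The converse implications hold if the nodes of the comb are distinct and have no
other outgoing $\nxt$-edges or $\step$-edges.
\end{lemma}

\begin{proof}
The sentence $\Run$ says that some $\step$-path is labeled by a local run. So
$\Comb$ gives an embedded comb, once the $\nxt$-path is stopped at its first node
satisfying $\last$. The converse is clear.

For the first item, unfold $\Cut_t(P)$ along the path labeled by $R_j$. The second
disjunct fails at the end of the path, so there is a first position where the first
disjunct holds. All earlier positions satisfy $\Low$, and all later ones satisfy
$\High$. This position is an $i$-cut in $P$. The second item follows by applying
the first one at $v_0,\dots,v_k$. If there are no other edges, the boxes range only
over the comb, and the formulas say precisely that these cuts exist.
\end{proof}

It remains to link consecutive values of $i$. For this we use \emph{control nodes},
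connected by an action $\ch$. An action $\conf$ leads from a control node to its
comb. Control nodes carry phases, given by mutually exclusive propositional
formulas $\ph_0,\dots,\ph_3$. Let $Q^{g,b}$ be the set of states with output
$(g,b)$, and let $Z$ be a variable. We define
\begin{align*}
\mathrm{Check}_{t,g}&=[\conf]\Row_t\wedge\Big([\conf]\Cut_t(Q^{g,0})\vee
      \big([\conf]\Cut_t(Q^{g,1})\wedge Z\big)\Big),\\
\Psi&=\bigvee_{t,g}\Big(\ph_t\wedge[\conf][\nxt^*]\Cut_t(\Qf)\wedge
      [\ch^*]\mathrm{Check}_{t,g}\Big),\\
\Theta&=\Some\big([\ch]\,\Every(\dia{\ch}\Psi)\big),\\
\mathrm{Shape}&=\dia{\ch}\top\wedge[\ch][\ch]\Big(\ph_0\wedge[\ch^*]
      \big(\dia{\conf}\Comb\wedge
      \textstyle\bigwedge_t(\neg\ph_t\vee[\ch]\ph_{t^+})\big)\Big),\\
\Phi&=\mathrm{Shape}\wedge[\ch^*]\big(\neg\num\wedge\mu^\kappa Z.\Theta\big).
\end{align*}

The important formula is $\Theta$. In the intended model, a control node at depth
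$i$ has fixed the timestamps of the positions before $i$, so it can bound them from
above. Its child fixes the timestamp of position $i$, which a cut ignores. The
grandchild can then push all later timestamps above any requested bound.

\begin{lemma}\label{lem:complete}
If $\Ss$ has a $\kappa$-solution, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $(g_i),(\rho_i)$ be a solution, and let $K_d$ be a run of duration $d$ as in
Definition~\ref{def:solution}. We build a structure with three kinds of nodes.
\begin{itemize}
\item Every ordinal below $\lambda$ is a node, with $\less$-edges to all smaller
ordinals. These are the nodes satisfying $\num$.
\item The control nodes are the finite strictly increasing sequences of ordinals
below $\lambda$. There is a $\ch$-edge from a sequence to each of its extensions by
one element.
\item A control node $(\gamma_0,\dots,\gamma_{d+1})$ with $d\ge0$ has phase
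$\pi(d)$, and a $\conf$-edge to its own embedded copy of $K_d$. In this copy every
node at position $r$ has $\less$-edges to all ordinals below $\gamma_r$, so its
timestamp is $\gamma_r$.
\end{itemize}
The empty sequence satisfies $\mathrm{Shape}$. Let $Z^\alpha$ be the stages of
$\mu Z.\Theta$. We show, by induction on $\rho_i$, that every control node $u$ of
length $i$ satisfies $\Theta$ with $Z=Z^{\rho_i}$. Then
$u\in Z^{\rho_i+1}\subseteq Z^\kappa$, and $\Phi$ holds at the empty sequence.

We use Lemma~\ref{lem:quant}. Let $\alpha$ be the last element of $u$, or $0$ if
$u$ is empty. Take any child $u'$ of $u$ and any $\beta<\lambda$. As $\lambda$ is a
limit, $u'$ has a child $u''=(\gamma_0,\dots,\gamma_{i+1})$ with
$\gamma_{i+1}>\beta$. Read $\Low$ as $\tau\le\alpha$ and $\High$ as $\tau>\beta$.
We claim that $u''$ satisfies the disjunct of $\Psi$ with $t=\pi(i)$ and $g=g_i$.

Consider a control node $w$ of length $d+2$ that extends $u''$ or is equal to it.
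In its comb all positions before $i$ satisfy $\Low$, and all positions after $i$
satisfy $\High$. Hence $\Cut_t(P)$ holds at the start of a local run whenever the
state at position $i$ is in $P$. These states form a snapshot, so $\Row_t$ holds.
The output of the first process at position $i$ has the form $(g_i,b)$. If $b=1$
then $\rho_{d+2}<\rho_i$, and by induction
$w\in Z^{\rho_{d+2}+1}\subseteq Z^{\rho_i}$. So $w$ satisfies
$\mathrm{Check}_{t,g}$. Finally, $u''$ has phase $t$, and in its own comb $K_i$ all
states at position $i$ are final.
\end{proof}

For the other direction we have no information about the timestamps in the model.
We ask each node to exceed the bound that its child has chosen.

\begin{lemma}\label{lem:sound}
If $\Phi$ is satisfiable, then $\Ss$ has a $\kappa$-solution.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ holds at $u_0$, and let $Z^\alpha$ be the stages of
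$\mu Z.\Theta$. Consider a node $u$ reachable from $u_0$ by $\ch$-edges. It does
not satisfy $\num$, and it belongs to $Z^\kappa$. Let $\rho(u)<\kappa$ be the least
ordinal such that $u$ satisfies $\Theta$ with $Z=Z^{\rho(u)}$. Observe that
$u\in Z^\gamma$ implies $\rho(u)<\gamma$. Let $\alpha(u)<\lambda$ be a witness for
$\Some$ at $u$, for this value of $Z$ (Lemma~\ref{lem:quant}). Since $\Low$ occurs
positively, every larger ordinal below $\lambda$ is a witness too.

We construct a $\ch$-path $u_0,u_1,\dots$, and we put
\[
\rho_i=\rho(u_i),\qquad \theta_i=\max(\alpha(u_0),\dots,\alpha(u_i)).
\]
Let $u_1$ be any $\ch$-successor of $u_0$. Suppose that $u_0,\dots,u_{i+1}$ are
defined, so that $\theta_i$ and $\theta_{i+1}$ are known. We apply $\Theta$ at
$u_i$ with the witness $\theta_i$, the successor $u_{i+1}$, and the value
$\beta=\theta_{i+1}$ for $\Every$. This gives a $\ch$-successor $u_{i+2}$ of
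$u_{i+1}$ such that
\begin{equation}\label{eq:psi}
u_{i+2}\text{ satisfies }\Psi\text{ with $\Low$ read as }\tau\le\theta_i,\
\High\text{ as }\tau>\theta_{i+1},\text{ and }Z=Z^{\rho_i}.
\end{equation}
By $\mathrm{Shape}$, the phase of $u_{i+2}$ is $\pi(i)$. So the disjunct of $\Psi$
for $t=\pi(i)$ and some bit $g$ holds in~\eqref{eq:psi}. We call this bit $g_i$.

We check that $(g_i),(\rho_i)$ is a solution. Fix $d$. By $\mathrm{Shape}$, some
comb $K$ is embedded at a $\conf$-successor of $u_{d+2}$. For every $i\le d$ the
node $u_{d+2}$ is reachable from $u_{i+2}$. So it satisfies
$\mathrm{Check}_{\pi(i),g_i}$ under the reading in~\eqref{eq:psi}. By
Lemma~\ref{lem:read}, $K$ satisfies F1 and F2 for the bounds
$\theta_0\le\dots\le\theta_{d+1}$. Statement~\eqref{eq:psi} for $i=d$ gives F3. By
Lemma~\ref{lem:char}, $K$ is a run of duration $d$, and its $i$-cuts are at
position $i$.

The second conjunct of $\mathrm{Check}_{\pi(i),g_i}$ now shows that letter $i$ of
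the trace of $K$ has the form $(g_i,b_i)$. If $b_i=1$, then the first disjunct of
this conjunct fails. Hence $u_{d+2}\in Z^{\rho_i}$, and $\rho_{d+2}<\rho_i$.
\end{proof}

We can now prove the two undecidability results. Their upper bounds are in
Appendix~\ref{app:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda=\omega$ and $\kappa=\infty$. The sentence $\Phi$ is scalar and
computable from $\Ss$. Its only countdowns are $\Some$ and $\Every$, and each
occurs once. Hardness follows from Lemmas~\ref{lem:complete} and~\ref{lem:sound}
and Proposition~\ref{prop:hard}(1).

For bounded degree, take a new action $\sib$. Replace $[\ch]$ by $[\ch][\sib^*]$
and $\dia{\ch}$ by $\dia{\ch}\dia{\sib^*}$ everywhere, also inside $[\ch^*]$. A
model of the new sentence gives a model of $\Phi$, by composing $\ch$ with the
reflexive and transitive closure of $\sib$. Conversely, in the model from
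Lemma~\ref{lem:complete} we keep only the $\ch$-edge to the first child, and we
link consecutive children by $\sib$. We also keep only the $\less$-edge to the
largest target, which preserves the timestamps as they are finite. Every node now
has at most one successor for each action. The unraveling is the required tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Take $\kappa=\lambda$. The true fixpoints left in $\Phi$ are those in $\Run$,
$\Comb$, $\Cut_t$ and the starred boxes. In the first two, the map being iterated
preserves nonempty unions. In the others it preserves nonempty intersections,
whatever the values of $x,y,Z$. So all these fixpoints are reached at stage
$\omega$, and giving them index $\lambda$ does not change the meaning of $\Phi$. An
$\omega$-solution is a $\lambda$-solution, and a $\lambda$-solution is an
$\infty$-solution. Hardness follows from Lemmas~\ref{lem:complete}
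and~\ref{lem:sound} and Proposition~\ref{prop:hard}(2).
\end{proof}

\section{Flat sentences}\label{sec:flat}

In the sentence $\Phi$, one formula depends on two bounds at once. In a flat
sentence each obligation depends on a single bound, which decreases at every step.
We show that only the order in which the bounds are created matters then.

A \emph{flat specification} consists of a sentence $\psi$ of the $\mu$-calculus,
two disjoint finite sets of variables $B$ and $U$, and a proposition $p_z$ and a
formula $f_z$ for every $z\in B\cup U$. The formula $f_z$ is a positive Boolean
combination of literals and of \emph{atoms} $\dia{a}z'$ and $[a]z'$, where $z'$ is
in the same set as $z$. In a structure, stage $z^0$ is empty for $z\in B$ and
contains all nodes for $z\in U$. Stage $z^{n+1}$ is the value of $f_z$ at stage
$n$. We let $z^\omega$ be the union of the $z^n$ if $z\in B$, and their
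intersection if $z\in U$. A \emph{model} of the specification is a tree whose root
satisfies $\psi$, and in which every node satisfying $p_z$ belongs to $z^\omega$.
The next lemma is proved in Appendix~\ref{app:normal}.

\begin{lemma}\label{lem:normal}
From a flat sentence one can compute a flat specification that has a model if and
only if the sentence is satisfiable.
\end{lemma}

For $\psi$ we use the automata of Janin and Walukiewicz~\cite{JW}. Such an
automaton has finitely many states, an initial state, a parity condition, and
transitions $(s,\ell,W)$. Here $\ell$ is a set of propositions and $W$ is a set of
pairs of an action and a state. A run labels a tree with states, starting from the
initial one. At every node, the state, the label, and the set of pairs $(a,s')$
such that some $a$-child has state $s'$ must form a transition. The run is
accepting if all infinite branches satisfy the parity condition. From $\psi$ one
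can compute an automaton such that every tree with an accepting run satisfies
$\psi$, and every model of $\psi$ is bisimilar to a tree with an accepting run.

We define a game $\Gg$ where Eve builds a model and Adam chooses a branch. A
\emph{timer} holds a set of variables. It belongs to Eve if they come from $B$, and
to Adam if they come from $U$. A timer stands for a finite bound, but it has no
numerical value. A position consists of a state $s$ of the automaton, a set
$Y\subseteq U$, and a list of timers from the oldest to the youngest. The variables
in $Y$ are those that must hold at all finite stages. Initially $s$ is the initial
state, and both $Y$ and the list are empty. A round has four steps.
\begin{enumerate}
\item Eve picks a transition $(s,\ell,W)$. Every $z\in U$ with $p_z\in\ell$ is
added to $Y$. The variables $z\in B$ with $p_z\in\ell$ that are in no timer, if
there are any, form a new timer at the end of the list. Then, for every $N$ that is
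a timer or $Y$, and every $z\in N$, Eve picks a set of atoms $A(N,z)$ that together
with $\ell$ makes $f_z$ true.
\item Adam picks either a pair $(a,s')\in W$, or $N$, $z$ and an atom
$\dia{a}z'\in A(N,z)$. In the second case Eve picks $s'$ with $(a,s')\in W$. The
new state is $s'$.
\item The content of every $N$ is replaced by
$\{z'' : [a]z''\in A(N,z)\text{ for some }z\in N\}$. If Adam took $\dia{a}z'$ from
a timer, then $z'$ is added to that timer. If he took it from $Y$, then a new timer
$\{z'\}$ is put at the end of the list.
\item A variable from $B$ is kept only in the oldest timer containing it, and a
variable from $U$ only in the youngest one. The set $Y$ is not affected. Empty
timers are removed. Then Adam may remove any of his timers.
\end{enumerate}
A player who cannot move loses. In an infinite play, a timer is \emph{immortal} if
it is never removed. If there are immortal timers, the owner of the oldest one
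loses. Otherwise Eve wins if and only if the sequence of states satisfies the
parity condition.

There are finitely many positions, since timers are nonempty and pairwise disjoint.
The winning condition is $\omega$-regular, because the oldest immortal timer is the
one that is eventually always first in the list. By the B\"uchi--Landweber
theorem~\cite{BL}, one of the players has a finite-memory winning strategy, and we
can compute which one.

\begin{lemma}\label{lem:head}
Suppose that a player has a finite-memory winning strategy. There is $M$ such that,
in plays following it, no timer of this player is first in the list at the start of
$M+1$ consecutive rounds.
\end{lemma}

\begin{proof}
Let $M$ be the number of pairs of a position and a memory state. Among $M+1$ such
rounds, two start with the same pair. Repeating forever the part between them gives
a play that follows the strategy. In this play the first timer is immortal, so its
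owner loses.
\end{proof}

\begin{proposition}\label{prop:game}
A flat specification has a model if and only if Eve wins $\Gg$.
\end{proposition}

\begin{proof}
Rounds are numbered from $0$, so that round $t$ is played at depth $t$.

Suppose that Eve wins. Take a finite-memory winning strategy, and $M$ from
Lemma~\ref{lem:head}. We build a tree whose nodes at depth $t$ are plays of $t$
rounds following this strategy, together with a \emph{deadline} for each timer of
Adam. A node gets the label $\ell$ chosen by Eve. It has an $a$-child for each
choice of Adam with action $a$ in step~2. If this choice creates a timer, there is
instead one child for every deadline $D\in\mathbb{N}$ that exceeds $t+1$ and all
earlier deadlines. In step~4 of round $t$, Adam removes exactly his timers with
deadline $t+1$.

On an infinite branch Adam has no immortal timer. As Eve wins, she has none either,
and the parity condition holds. So the states form an accepting run, and the root
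satisfies $\psi$.

Consider first the variables from $U$. We claim that if, after step~1 at a node $v$
of depth $t$, a variable $z$ is in $Y$ or in a timer of Adam with deadline at least
$t+n$, then $v\in z^n$. This is trivial for $n=0$. For $n+1$, let $N$ be the set in
question. It is enough to show that the atoms of $A(N,z)$ hold at stage $n$. An
atom $[a]z'$ passes $z'$ to all $a$-children, and an atom $\dia{a}z'$ passes it to
some $a$-child. If $n=0$ nothing more is needed. Otherwise, in such a child $z'$ is
in $Y$ or in a timer with deadline at least $t+1+n$. Indeed, younger timers have
later deadlines, and for a diamond from $Y$ we can choose a child with a large
deadline. So the induction hypothesis applies. In particular, $p_z$ implies
$z^\omega$ for $z\in U$.

Now let $v$ satisfy $p_z$ with $z\in B$, and let $T$ be the set of timers present
after step~1 at $v$. One of them contains $z$. There is $n\ge1$ such that no timer
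of $T$ is present at any node $n$ levels below $v$. Indeed, Adam's timers in $T$
have fixed deadlines. After these have passed, the remaining timers of $T$ form a
prefix of the list, and each stays first for at most $M$ rounds. We claim that if
$v'$ is $n-j$ levels below $v$, and $z'\in B$ is in a timer of $T$ after step~1 at
$v'$, then $v'\in(z')^j$. For $j=0$ this is vacuous. For the induction step, the
chosen atoms pass their variables to children as above. These variables stay in the
same timer or in an older one, which is also in $T$. Taking $j=n$ gives
$v\in z^n$. So the tree is a model.

For the converse, take a model. Stages are invariant under bisimulation, so we may
assume that it has an accepting run. Suppose that Adam has a finite-memory winning
strategy, and take $M$ from Lemma~\ref{lem:head}. Eve plays against it by walking
down the model and following the run. She gives a deadline to every timer, and at
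the node $v$ of round $t$ she maintains the following invariant:
\begin{quote}
We have $v\in z^\omega$ for all $z\in Y$. For every timer with deadline $D$, we
have $t<D$ and $v\in z^{D-t}$ for all its variables $z$.
\end{quote}

In step~1, a large enough deadline works for her new timer, since the tree is a
model. For a timer with deadline $D$ she picks the atoms that hold at $v$ at stage
$D-t-1$. For $Y$ she picks the atoms that hold at all finite stages. They make
$f_z$ true, because the set of atoms over $U$ holding at stage $n$ decreases with
$n$, and so stabilizes. If Adam picks $(a,s')$, she moves to an $a$-child with
state $s'$. If he picks a diamond from a timer, she moves to a child witnessing it.
If he picks a diamond from $Y$, let $D'$ be the maximum of $t+1$ and of all present
deadlines. She gives the new timer the deadline $D=D'+M$, and moves to a child
witnessing the diamond at stage $D-t-1$.

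These choices preserve the membership claims of the invariant. It remains to see
that no timer is present when its deadline is reached. For Eve's timers this holds
because stage $0$ is empty. Consider a timer of Adam with deadline $D'+M$. All
older timers are gone at round $D'$. If it were still present at round $D'+M$, it
would be first in $M+1$ consecutive rounds, contradicting Lemma~\ref{lem:head}.

So Eve can always move, no timer is immortal, and the states follow an accepting
run. She wins this play, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Compute the specification of Lemma~\ref{lem:normal}, and solve the game $\Gg$. By
Proposition~\ref{prop:game}, the sentence is satisfiable exactly when Eve wins.
\end{proof}

\section{Conclusions}

We have shown that satisfiability of the countdown $\mu$-calculus is undecidable.
With countdowns from $\omega$, validity is $\Pi^1_2$-complete, so the logic has no
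effective complete axiomatization. Although a formula holds only a fixed number of
bounds at a time, neighbouring nodes can be made to share them. The local
comparisons then combine into a global schedule. For flat sentences, the same local
view gives a decision procedure.

Two cases are not settled by our results. The first is satisfiability over infinite
words: our models need infinitely many disjoint infinite subtrees. The second is
that of sentences where no countdown occurs inside another, but countdown variables
may occur under true fixpoints. A timer can then stay alive without decreasing, and
the game of Section~\ref{sec:flat} no longer applies.

\begin{thebibliography}{99}

\bibitem{ABL} B.~Afshari, G.~Barlucchi and G.~E.~Leigh.
The limit of recursion in state-based systems. FICS 2024. arXiv:2511.02594.

\bibitem{BCC} A.~Blumensath, O.~Carton and T.~Colcombet.
Asymptotic monadic second-order logic. MFCS 2014.

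\bibitem{BCP} A.~Blumensath, T.~Colcombet and P.~Parys.
On a fragment of AMSO and tiling systems. STACS 2016.

\bibitem{B14} M.~Boja\'nczyk.
Weak MSO+U with path quantifiers over infinite trees. ICALP 2014.

\bibitem{B15} M.~Boja\'nczyk. Star height via games. LICS 2015.

\bibitem{BPT} M.~Boja\'nczyk, P.~Parys and S.~Toru\'nczyk.
The MSO+U theory of $(\mathbb{N},<)$ is undecidable. STACS 2016.

\bibitem{BL} J.~R.~B\"uchi and L.~H.~Landweber.
Solving sequential conditions by finite-state strategies.
Trans. Amer. Math. Soc. 138, 1969.

\bibitem{GKR} V.~Goranko, A.~Kuusisto and R.~R\"onnholm.
CTL with finitely bounded semantics. TIME 2017.

\bibitem{GH} Y.~Gurevich and L.~Harrington.
Trees, automata, and games. STOC 1982.

\bibitem{HKR} L.~Hella, A.~Kuusisto and R.~R\"onnholm.
Bounded game-theoretic semantics for modal mu-calculus.
Information and Computation 289, 2022.

\bibitem{JW} D.~Janin and I.~Walukiewicz.
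Automata for the modal $\mu$-calculus and related results. MFCS 1995.

\bibitem{KK} J.~Ko{\l}odziejski and B.~Klin.
Countdown $\mu$-calculus. MFCS 2022. arXiv:2208.00536.

\bibitem{LS} M.~Latteux and D.~Simplot.
Context-sensitive string languages and recognizable picture languages.
Information and Computation 138, 1997.

\bibitem{MMW} C.~Mascle, A.~Muscholl and I.~Walukiewicz.
Model-checking parametric lock-sharing systems against regular constraints.
CONCUR 2023.

\bibitem{NPS} D.~Niwi\'nski, P.~Parys and M.~Skrzypczak.
A dichotomy theorem for ordinal ranks in MSO.
Logical Methods in Computer Science 22(3), 2026. arXiv:2501.05385.

\bibitem{Rogers} H.~Rogers.
Theory of Recursive Functions and Effective Computability. McGraw-Hill, 1967.

\end{thebibliography}

\appendix

\section{Lower bounds}\label{app:lower}

We first recall that traces can be any language decidable in linear space. This is
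the correspondence between context-sensitive languages and tilings~\cite{LS}. We
include the short argument.

\begin{lemma}\label{lem:lba}
From a linear bounded automaton accepting a language $C$ of nonempty words over
$\{0,1\}^2$, one can compute a lock-step system whose set of traces is $C$.
\end{lemma}

\begin{proof}
On inputs of length $n$, configurations are words of length $n$. Take three
disjoint finite automata reading pairs of letters. The first accepts an input
paired with its initial configuration. The second accepts a configuration paired
with a successor. The third accepts an accepting configuration paired with itself.

The states of the system are the transitions of these automata. We choose $\Qi$,
$\Qf$ and $\to$ so that local runs are their accepting runs. The sets $\Ql$ and
$\Qr$ consist of the transitions of the first and of the third automaton. We put
$(q,q')\in H$ if $q\notin\Qr$, $q'\notin\Ql$, and the second letter of $q$ is the
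first letter of $q'$. The output of $q\in\Ql$ is its first letter, and other
outputs are arbitrary. A run of the system is then an accepting computation, and
its trace is the input.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
We use the normal forms of analytical sets~\cite{Rogers}. We write $g|n$ for the
prefix of length $n$ of a sequence $g$. In both parts we describe a language $C_e$
of words $(g_0,b_0)\dots(g_d,b_d)$. It is decidable in linear space by a machine
computable from $e$, so Lemma~\ref{lem:lba} gives the system.

(1) Let $A$ be a $\Sigma^1_2$ set. There is a decidable predicate $P$ such that
$e\in A$ if and only if, for some $g\in\{0,1\}^\omega$, the tree
\[
T_g=\{\sigma\in\mathbb{N}^* : P(e,g|n,\sigma|n)\text{ for all }n\le|\sigma|\}
\]
has no infinite branch. Fix a computable enumeration $\sigma_0,\sigma_1,\dots$ of
$\mathbb{N}^*$. Let $h(i)$ be the exponent of $2$ in $i+1$, so that $h$ takes every
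value infinitely often. Take a machine with oracle $g$ that accepts $(m,m')$
exactly when $\sigma_{m'}\in T_g$ and $\sigma_m$ is a proper prefix of
$\sigma_{m'}$. A word is in $C_e$ if, for all $i\le d$, we have $b_i=1$ exactly
when this machine accepts $(h(i),h(d+2))$ within $d$ steps, querying only
$g_0,\dots,g_d$.

Suppose that $T_g$ has no infinite branch. Let $\rho_i$ be the rank of
$\sigma_{h(i)}$ in $T_g$, or $0$ if this sequence is not in $T_g$. Ranks decrease
under proper extensions, so we get an $\infty$-solution.

Conversely, let $(g_i),(\rho_i)$ be a solution, and suppose that
$\sigma_{m_0},\sigma_{m_1},\dots$ is an infinite branch of $T_g$. Choose $i_0$ with
$h(i_0)=m_0$. Given $i_n$, choose $d\ge i_n$ with $h(d+2)=m_{n+1}$, and so large
that the machine accepts $(m_n,m_{n+1})$ within the limits above. Put
$i_{n+1}=d+2$. Then $\rho_{i_{n+1}}<\rho_{i_n}$ for all $n$, which is impossible.

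(2) Let $A$ be a $\Sigma^1_1$ set. We code a sequence of numbers by the lengths of
the blocks of zeros in a sequence of bits. So there is a decidable $P$ such that
$e\in A$ if and only if some $g\in\{0,1\}^\omega$ has infinitely many ones and
satisfies $P(e,g|n)$ for all $n$. A word is in $C_e$ if two conditions hold. First,
there is no $n\le d$ such that a fixed machine for $P$ rejects $(e,g|n)$ within $d$
steps. Second, $b_i=1$ exactly when $i\ge1$ and $g_{i-1}=\dots=g_d=0$.

Suppose that $g$ witnesses $e\in A$. Put $\rho_0=0$, and for $i\ge1$ let $\rho_i$
be the least $n$ with $g_{i-1+n}=1$. If $b_i=1$ then
$\rho_{d+2}=\rho_i-(d+2-i)<\rho_i$. So this is an $\omega$-solution.

Conversely, take an $\infty$-solution. The first condition, for all $d$, gives
$P(e,g|n)$ for all $n$. If $g$ had finitely many ones, the second condition with
$i=d$ would give $\rho_{d+2}<\rho_d$ for all large $d$. This is impossible, so
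$e\in A$.
\end{proof}

\section{Upper bounds}\label{app:upper}

For Theorem~\ref{thm:main} we use the game semantics of~\cite{KK}. From a sentence
one computes a countdown automaton, and the sentence holds at a node if and only if
Eve wins the associated game. A configuration of this game consists of a node, one
of finitely many control states, and a fixed number of counters. For our indices
the counters have values at most $\omega$. A move stays at the node or follows an
edge, and infinite plays are decided by a parity condition.

Take a model, and a winning strategy of Eve that depends only on the configuration.
There are countably many configurations at each node. So the initial node belongs
to a countable set of nodes closed under her choices. The strategy remains winning
in the induced substructure, since only Adam loses options. Hence a sentence is
satisfiable if and only if there are a structure on a subset of $\mathbb{N}$ and a
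strategy such that all plays following it are won by Eve. For a given play this is
an arithmetical condition, so the whole statement is $\Sigma^1_2$.

For Theorem~\ref{thm:bounded} with $\lambda=\omega$, replace every $\mu^\omega$ by
the disjunction of its finite iterates, and every $\nu^\omega$ by their
conjunction, starting from the innermost operators. We get an infinitary modal
formula with a computable well-founded syntax tree. It has countably many
subformulas. If it has a model then it has a countable one, obtained by closing
under witnesses for diamonds. So it is satisfiable if and only if there are a
structure on a subset of $\mathbb{N}$ and truth values for all pairs of a node and
a subformula, which obey the semantic clauses and make the formula true somewhere.
This statement is $\Sigma^1_1$.

\section{Flat sentences}\label{app:normal}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
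Let $\varphi$ be flat, with its bound variables renamed apart. Let $B$ and $U$ be
the sets of variables bound by $\mu^\omega$ and by $\nu^\omega$. For a sentence
$\xi$, let $\xi^\circ$ be obtained by replacing every outermost countdown
subformula with $p_z$, where $z$ is the variable of the selected coordinate.

By flatness, the maximal fixpoint subformulas in the bodies of a countdown are
sentences. Replace each such sentence $\xi$ by a new proposition $p_\xi$, and let
$f_z$ be the resulting body for $z$. Let $\psi$ say that $\varphi^\circ$ holds, and
that each $\neg p_\xi\vee\xi^\circ$ holds at all reachable nodes.

A model of $\varphi$ gives a model of this specification: unravel it, and interpret
every new proposition by the sentence that it names. Conversely, in a model of the
specification every new proposition implies the sentence that it names. This
follows by induction on the size of that sentence, since all replaced occurrences
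are positive. So $\varphi$ holds at the root.

It remains to bring the $f_z$ to the required form without changing stage $\omega$.
We treat $B$, the case of $U$ being dual. Let $F$ be the map defined by the $f_z$,
and write $F^n$ for its stages. First we introduce a new variable for every formula
directly under a modality. If $G$ is the new map and $m$ is the modal depth, then
on the old variables $G^n\subseteq F^n\subseteq G^{(m+1)n}$, by induction on $n$.

Next write $G(X)=J(X,X)$, where the first argument stands for the occurrences of
variables outside modalities. Let $r$ be the number of variables, and let $G'(X)$
be the result of iterating $J(\cdot,X)$ exactly $r$ times from the empty sets. This
is the least fixpoint of $J(\cdot,X)$, since that map acts separately on the $r$
bits of each node. By induction, $G^n\subseteq(G')^n\subseteq G^{rn}$. So stage
$\omega$ is unchanged, and $G'$ is given by formulas of the required form. The
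propositions of the added variables do not occur in $\psi$ or in the bodies, and
can be taken false.
\end{proof}

\end{document}
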